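\documentclass[10pt, oneside]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[all]{xy}
\usepackage[textwidth=14.5cm, textheight=22cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{G\textnormal{--}\mathrm{Sp}}
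\newcommand{\Ch}{\mathsf{Ch}(\bQ)}
\newcommand{\DQ}{\mathsf{D}(\bQ)}
\newcommand{\Dgr}{\mathsf{D}(\bQ)^{\mathrm{gr}}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Sm}{\mathrm{Sm}}
\DeclareMathOperator{\Ed}{Ed}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\algin}[2]{#1\textnormal{--alg-in--}#2}

\title[An algebraic model for rational $E_V$--ring spectra]{An algebraic model for rational $E_V$--ring spectra and the formality of equivariant little discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The little discs in a real representation $V$ of a finite group $G$ form an operad in $G$--spaces, whose algebras in $G$--spectra are called $E_V$--rings. We show that the analogue of Kontsevich's formality theorem holds for this operad exactly when each element of $G$ acts on $V$ either trivially or without non-zero fixed vectors. Whether or not formality holds, we show that rational $E_V$--rings are modelled by differential graded algebras over an explicit operad of graphs, provided that no irreducible representation of real type occurs exactly once in $V$. A larger finite model covers every $V$.
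\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $G$ is a finite group and $G$--spectra are indexed on a complete universe. By work of Greenlees and May \cite{GM}, Barnes \cite{Barnes} and K\c{e}dziorek \cite{Ked}, a rational $G$--spectrum amounts to one chain complex with a Weyl group action for each conjugacy class of subgroups. Barnes, Greenlees and K\c{e}dziorek \cite{BGK} lifted this description to na\"ive--commutative rings, and Wimmer \cite{Wimmer} lifted it to commutative rings with all norms.

Both kinds of ring are governed by little discs in an infinite dimensional representation. Many rings only carry an action of the little discs operad $\cD(V)$ of a finite dimensional representation $V$. These \emph{$E_V$--rings} include the suspension spectra of $V$--fold loop spaces, and they are the coefficients for equivariant factorisation homology \cite{Horev}. When $G$ is trivial they are understood rationally through the formality theorem of Tamarkin \cite{Tam} and Kontsevich \cite{Kon}: the chains on $\cD(\bR^n)$ are quasi-isomorphic, as an operad, to their homology. For $n\geqslant 2$, rational $E_n$--rings are therefore shifted Poisson algebras.

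This leads to a question: for which representations does the formality theorem hold equivariantly, and what is the algebraic model when it fails?

\subsubsection*{Contribution of this paper}
We start from the idea of \cite{BGK} that the rational splitting can be lifted to algebras over a $G$--operad $\cO$, with the outcome controlled by the fixed points of $\cO(n)$ under subgroups of $G\times\Sigma_n$. That paper works under a compatibility condition which leaves only the subgroups $H\times\{e\}$ in play. We keep all the subgroups which meet $\Sigma_n$ trivially, and assemble their fixed points into a coloured operad $\Phi\cO$. Rational $\cO$--algebras are then algebras over the rational chains $C_*\Phi\cO$ (Theorem \ref{thm:lift}). Accordingly, we call $\cO$ \textbf{rationally formal} if $C_*\Phi\cO$ is joined to its homology by a zig-zag of quasi-isomorphisms of dg operads. This is a statement about chains, and we make no claim about unstable (Hopf) formality.

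Theorem \ref{thm:formal} answers the first half of the question for every $G$ and every real representation:
\[
\cD(V)\text{ is rationally formal}\quad\Longleftrightarrow\quad V^g=0\text{ or }V^g=V\text{ for every }g\in G.
\]
Up to a kernel, these are the representations that define spherical space forms.

For the second half, call $V$ \textbf{ample} if no irreducible representation of real type occurs in it exactly once. Every unitary representation is ample, as is every representation containing two copies of the regular representation. For trivial $G$ the condition says $V\neq\bR$. For ample $V$ we give a model in terms of graphs. If $V$ is unitary it depends only on the numbers $\dim V^H$.

The main new ingredient is in Section \ref{sec:flows}. We resolve the little discs operad by spheres indexed on graphs, and replace these spheres by spaces of flows on which composition is \emph{linear}. Hodge theory then applies, with no compactification of configuration spaces. For trivial $G$ this gives a proof of the classical theorem which uses neither integrals nor associators.

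\subsubsection*{Relation to other work}
Algebraic models for rational commutative rings with norms are given by Wimmer \cite{Wimmer}, Tigilauri \cite{Tig} and Balderrama, Davies and Linskens \cite{BDL}. The compatibility of the splitting with norms (Proposition \ref{prop:split}) belongs to that line of work, and we include a short proof of the form we need.

Detailed accounts of non-equivariant formality are given in \cite{LV} over $\bR$ and in \cite{FW} over $\bQ$. For a cyclic group rotating the plane, formality is closely related to the cyclotomic associators of Enriquez \cite{Enr}, see Calaque and Gonzalez \cite{CG}. Boavida de Brito, Cirici and Horel \cite{BCH} study formality compatible with the homotopy action of $O(n)$, which does not involve the fixed point spaces. We know of no earlier treatment of the genuinely equivariant question for general $V$.

Several of our tools are borrowed. Resolving a configuration space by graphs goes back to Bendersky and Gitler \cite{BG}. For unitary $V$ each complex in our model is dual to Yuzvinsky's model for a subspace complement \cite{Yuz}, and the composition law is a variant of Kontsevich's insertion of graphs. We use weights as Petersen \cite{Pet} and Cirici and Horel \cite{CH} do. Taking the weights from a complex summand of $V$ follows an idea of Boavida de Brito and Horel \cite{BdBH}. Our obstruction is the kind of Massey product that Livernet \cite{Liv} used for the Swiss cheese operad; see also Remark \ref{rem:swiss}.

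\subsubsection*{An algebraic model}
Theorem \ref{thm:model} states that for ample $V$ there is an equivalence
\[
\algin{\cD(V)}{(\GSp)_\bQ}\ \simeq\ \algin{\Gr_V}{\Ch}.
\]
The dg operad $\Gr_V$ has one colour for each orbit $G/H$, and a finite dimensional complex $\Gr_V(f)$ for each map $f\colon S\to T$ from a finite $G$--set to an orbit. This complex has a generator for each directed graph $\Gamma$ on $S$ whose edges join distinct points of a fibre of $f$, with no edge repeated. Let $c(\Gamma)$ be the number of independent linear conditions imposed on a $G$--map $S\to V$ by asking it to agree at the two ends of each edge. The degree of $\Gamma$ is $c(\Gamma)$ minus the number of edges. The differential adds an edge in all ways that leave $c$ unchanged. Composition inserts one graph into another, reconnects the edges in all ways, and keeps the terms for which $c$ is additive.

The comparison of operads takes the following route, in notation introduced below.
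\[
\xymatrix@R=1.2pc@C=4pc{
C_*\Phi\cD(V)\ar[d] & \text{disjoint discs}\\
\Tot C_*(\cA,U) & \text{discs that may overlap}\\
\Tot C_*(Y,Y^\circ)\ar[u]\ar[d] & \text{discs with separating vectors}\\
\Tot C_*(X,X^\circ)\ar@{<->}[d]^{\text{zig-zag}} & \text{flows}\\
\Gr_V & \text{graphs}
}
\]

\subsubsection*{Outline of the paper}
Section \ref{sec:recollections} sets up $G$--operads and their algebras, and Section \ref{sec:lifting} reduces the problem to the study of $C_*\Phi\cD(V)$. Section \ref{sec:strategy} explains how we build and compare dg operads, and Section \ref{sec:flows} contains the geometry. The algebraic model is obtained in Section \ref{sec:model} and the formality question is decided in Section \ref{sec:obstructions}. The appendix gives a finite model that does not need $V$ to be ample.

\subsubsection*{Notation}
Chain complexes are rational, unbounded and homologically graded, and $\DQ$ is their $\infty$--category. We write $C_*$ for normalised rational singular chains, made lax symmetric monoidal by the shuffle map. For a dg operad $P$, we write $\algin{P}{\Ch}$ for the $\infty$--category obtained from strict $P$--algebras by inverting quasi-isomorphisms. Representations are finite dimensional and orthogonal. For a finite $G$--set $S$, the vector space of $G$--maps $S\to V$ is $V(S)$.

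\section{Recollections on \texorpdfstring{$G$}{G}--operads}\label{sec:recollections}

A $G$--operad $\cO$ is an operad in $G$--spaces. We write $\cO(I)$ for its space of operations with inputs labelled by a finite set $I$.

\begin{definition}
A \textbf{profile} is a $G$--map $f\colon S=S_1\sqcup\dots\sqcup S_n\to T$, where $n\geqslant0$ and each of $S_1,\dots,S_n,T$ is an orbit $G/H$. Let $g\colon S''\to T$ be a profile with $i$th input $S_i$, and let $f\colon S'\to S_i$ be another. Replacing $S_i$ by $S'$ gives a $G$--set $S$ and a map $q\colon S\to S''$, equal to $f$ on $S'$ and to the identity elsewhere. We put $g\circ_if=gq$.
\end{definition}

\begin{definition}
For a $G$--operad $\cO$ and a profile $f\colon S\to T$, let
\[
\Phi\cO(f)=\Big(\prod_{t\in T}\cO(f^{-1}t)\Big)^G,
\]
where $G$ acts on $\cO$ and on the labels. The \textbf{fixed point operad} $\Phi\cO$ has the orbits as colours. Its space of operations from $S_1,\dots,S_n$ to $T$ is the disjoint union of the $\Phi\cO(f)$ over all profiles with these inputs and output. Composition is induced from $\cO$.
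\end{definition}

If $T=G/H$ and the fibre over $eH$ is the $H$--set given by $\alpha\colon H\to\Sigma_m$, then $\Phi\cO(f)$ is the subspace of $\cO(m)$ fixed by all the elements $(h,\alpha(h))$.

\begin{example}\label{ex:discs}
A disc in $V$ is a pair $(x,r)$ with $x\in V$, $r>0$ and $|x|+r\leqslant1$. We regard it as the self-embedding $z\mapsto x+rz$ of the closed unit ball. The operad $\cD(V)$ consists of tuples of discs with disjoint closed images, and $G$ acts on the centres. Allowing the boundaries to touch gives an equivalent operad.

For a profile $f\colon S\to T$, let $\cA(f)$ be the convex set of all equivariant families of discs $(x_s,r_s)_{s\in S}$. Let
\[
\Ed(f)=\{(s,s')\in S\times S\mid s\neq s',\ f(s)=f(s')\}.
\]
For $a=(s,s')\in\Ed(f)$, let $U_a\subseteq\cA(f)$ be the open set on which $|x_s-x_{s'}|>r_s+r_{s'}$. Then $\Phi\cD(V)(f)=\bigcap_aU_a$.
\end{example}

\begin{lemma}\label{lem:shrink}
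Let $Z\subseteq\cA(f)$ be open and closed under decreasing the radii. Taking centres is a homotopy equivalence from $Z$ onto its image in $V(S)$.
\end{lemma}
\begin{proof}
The image is open. Near any point of it, all sufficiently small constant radii give elements of $Z$. A partition of unity therefore gives a section $x\mapsto(x_s,\rho(x))_s$. Deform each radius $r_s$ linearly to $\min(r_s,\rho(x))$ and then to $\rho(x)$.
\end{proof}

In particular, $\Phi\cD(V)(f)$ is equivalent to the space of $G$--maps $S\to V$ that are injective on each fibre of $f$.

We take algebras in the $\infty$--categorical sense. Let $\Span$ be the $(2,1)$--category of spans of finite $G$--sets. A \textbf{$G$--symmetric monoidal $\infty$--category} is a functor from $\Span$ to $\infty$--categories which preserves finite products. We write $\Fun^\otimes_G$ for the $\infty$--category of natural transformations between two of these. The main example sends $G/H$ to $H$--spectra, with backward maps acting by restriction and forward maps by norms \cite[Section 9]{BH}.

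The geometric fixed points of a norm of $X$ are smash products of geometric fixed points of $X$ \cite[Appendix B]{HHR}. Hence norms preserve rational equivalences, and rational spectra form a $G$--symmetric monoidal localisation $\Sp_\bQ$.

A $G$--operad $\cO$ has an \textbf{envelope} $\Env(\cO)$, see \cite{Bon,NS,BHS}. This is a $G$--symmetric monoidal $\infty$--category such that $\cO$--algebras in $\cC$ are given by $\Fun_G^\otimes(\Env(\cO),\cC)$. Its value at $G/G$ has the finite $G$--sets as objects and disjoint union as product, and its space of morphisms over $f\colon S\to T$ is $(\prod_t\cO(f^{-1}t))^G$. Thus $\Env(\cO)(G/G)$ is the ordinary symmetric monoidal envelope of $\Phi\cO$. For $\cD(V)$ one recovers the $V$--framed discs of \cite{Horev}. We write
\[
\algin{\cO}{(\GSp)_\bQ}=\Fun_G^\otimes(\Env(\cO),\Sp_\bQ).
\]

Finally, we need Hinich's rectification results in characteristic zero.

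\begin{theorem}[{\cite[Theorems 2.4.5 and 4.1.1]{Hin}}]\label{thm:hinich}
For a coloured topological operad $P$, the $\infty$--category of $P$--algebras in $\DQ$ is equivalent to $\algin{C_*P}{\Ch}$. A quasi-isomorphism of coloured dg operads over $\bQ$ induces a Quillen equivalence between their categories of algebras.
\end{theorem}

\section{Lifting the splitting of \texorpdfstring{$G$}{G}--spectra}\label{sec:lifting}

In this section we replace rational algebras over a $G$--operad by chain complexes with an action of its fixed point operad. The input is the symmetric monoidal equivalence
\begin{equation}\label{eq:split}
(\Phi^K)_{(K)}\colon\ \Sp_\bQ(G/H)\overset{\simeq}{\longrightarrow}\prod_{(K)\leqslant H}\Fun(BW_HK,\DQ)
\end{equation}
given by geometric fixed points, where $W_HK=N_HK/K$. See \cite[Theorem 1.1]{Wimmer} for this form of the splitting.

\begin{lemma}\label{lem:co}
Evaluation at $G/G$, from $G$--symmetric monoidal $\infty$--categories to symmetric monoidal $\infty$--categories, has a right adjoint $\Co$. There are natural equivalences
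\[
\Fun_G^\otimes(\cE,\Co\cC)\simeq\Fun^\otimes(\cE(G/G),\cC),\qquad
(\Co\cC)(T)\simeq\Fun^\otimes(\Span(T,G/G),\cC).
\]
\end{lemma}
\begin{proof}
Since $\Span$ is semiadditive, the source consists of the functors from $\Span$ to symmetric monoidal $\infty$--categories which preserve finite products. In the target, finite products are also coproducts. So colimits of such functors, and their tensors with small $\infty$--categories, are formed objectwise. The adjoint functor theorem gives $\Co$, and compatibility with tensors gives the first equivalence. For the second, take $\cE=\Span(T,-)$ and use the Yoneda lemma.
\end{proof}

\begin{proposition}\label{prop:split}
The functor $\Psi\colon\Sp_\bQ\to\Co\DQ$ adjoint to $\Phi^G$ is an equivalence.
\end{proposition}
\begin{proof}
The groupoid $\Span(G/H,G/G)$ of finite $G$--sets over $G/H$ is the free commutative monoid on the groupoid of orbits over $G/H$. Hence $(\Co\DQ)(G/H)$ is the target of \eqref{eq:split}, with its objectwise tensor product. The $K$--component of $\Psi_{G/H}X$ is $\Phi^GN_K^G\mathrm{res}^H_KX\simeq\Phi^KX$. It follows that the symmetric monoidal functor $\Psi_{G/H}$ preserves colimits.

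A colimit preserving symmetric monoidal functor out of $H$--spectra is determined by its restriction to finite $H$--sets, by the universal property in \cite[Section 9]{BH}. The functor $\Sigma^\infty_+$ is $G$--symmetric monoidal, where the norms of finite sets are given by coinduction, and $\Phi^G\Sigma_+^\infty Z$ rationalises to $\bQ[Z^G]$. By naturality of the adjunction, the restriction of $\Psi_{G/H}$ to finite $H$--sets is $Z\mapsto(\bQ[Z^K])_{(K)}$, with the usual actions and products. This is also the restriction of \eqref{eq:split}, so the two functors agree.
\end{proof}

\begin{theorem}\label{thm:lift}
For every $G$--operad $\cO$ there is an equivalence
\[
\algin{\cO}{(\GSp)_\bQ}\ \simeq\ \algin{C_*\Phi\cO}{\Ch},
\]
under which an algebra $R$ has the value $\Phi^HR$ at the colour $G/H$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:split} and Lemma \ref{lem:co}, the left hand side is $\Fun^\otimes(\Env(\cO)(G/G),\DQ)$. This is the $\infty$--category of $\Phi\cO$--algebras in $\DQ$. Now apply Theorem \ref{thm:hinich}.
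\end{proof}

For an $E_\infty$ operad with trivial action, $\Phi\cO(f)$ is contractible if $f$ is an isomorphism on each input, and is empty otherwise. The right hand side is then the model of \cite{BGK}.

\section{Strategy for comparing operads}\label{sec:strategy}

Every dg operad in our zig-zag, after the first, is obtained by totalising a diagram indexed on graphs. Here we describe that construction and show that it reduces the comparison of operads to a comparison of diagrams.

\begin{definition}
A \textbf{graph} $\Gamma$ on a profile $f$ is a finite set $E$ of edges with a function $E\to\Ed(f)$. A morphism of graphs on $f$ is an injection of edge sets over $\Ed(f)$. We call $\Gamma$ \textbf{simple} if $E\to\Ed(f)$ is injective, and then identify it with a subset of $\Ed(f)$.
\end{definition}

No action of $G$ on $E$ is required. Let $\Gamma$ be a graph on $g\circ_if=gq$. An edge with ends $(s,s')$ is \textbf{inner} if $q(s)=q(s')$, and \textbf{outer} otherwise. The inner edges $E'$ form a graph $\Gamma'$ on $f$. Applying $q$ to the ends of the outer edges $E''$ gives a graph $\Gamma''$ on $g$. We keep this notation for the rest of the paper.

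\begin{definition}
A \textbf{graph system} $F$ in a symmetric monoidal category consists of
\begin{itemize}
\item a functor $\Gamma\mapsto F(\Gamma)$ on the graphs on each profile,
\item natural isomorphisms for reordering the inputs of a profile,
\item a unit $\mathbf 1\to F(\emptyset)$ for each identity profile, and
\item maps $\mu_\Gamma\colon F(\Gamma'')\otimes F(\Gamma')\to F(\Gamma)$, natural in the graph $\Gamma$ on $g\circ_if$.
\end{itemize}
These must satisfy the equivariance, unit and associativity axioms of an operad.
\end{definition}

Associativity makes sense because a graph on a composite of three profiles splits into three graphs independently of the bracketing. Each axiom equates two composites in which every variable occurs once. So graph systems are the algebras over a coloured operad in sets, which we call $\cG$. Its colours are the graphs.

Give every edge degree $-1$, and let $\det(E)$ be the line spanned by the product of all the edges in the free graded commutative algebra on $E$.

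\begin{definition}
Let $F$ be a graph system in $\Ch$. A homogeneous element of $(\Tot F)(f)$ is a family of elements $x_\Gamma\in\det(E)\otimes F(\Gamma)$ of a fixed degree, indexed by the graphs on $f$ and compatible with their isomorphisms. With the Koszul sign rule, put
\[
(Dx)_\Gamma=\partial x_\Gamma+\sum_{e\in E}e\cdot x_{\Gamma\setminus e},\qquad
(x\circ_iy)_\Gamma=\mu_\Gamma(x_{\Gamma''}\otimes y_{\Gamma'}).
\]
Here $e\cdot{}$ multiplies by $e$ and applies the map $F(\Gamma\setminus e)\to F(\Gamma)$.
\end{definition}

We have $D^2=0$ because edges anticommute. The Leibniz rule follows from the naturality of $\mu$ and the decomposition $E=E''\sqcup E'$. Summing over profiles with given inputs and output, we obtain a dg operad $\Tot F$ whose colours are the orbits.

\begin{lemma}\label{lem:tot}
The functor $\Tot$ takes objectwise quasi-isomorphisms to quasi-isomorphisms. If exchanging two edges with the same ordered pair of ends always acts as the identity on $F$, then
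\[
(\Tot F)(f)=\bigoplus_{\Gamma\subseteq\Ed(f)}\det(\Gamma)\otimes F(\Gamma).
\]
\end{lemma}
\begin{proof}
The complex $(\Tot F)(f)$ is the limit of the tower of surjections obtained by retaining only graphs with at most $k$ edges. Each layer is a finite sum of invariants of finite groups acting on complexes $\det(E)\otimes F(\Gamma)$, so it preserves quasi-isomorphisms. Induction on $k$ and the Milnor sequence give the first statement. Under the hypothesis of the second, exchanging repeated edges shows that $x_\Gamma=-x_\Gamma$ unless $\Gamma$ is simple.
\end{proof}

Our graph systems will come from pairs $(Z,Z^\circ)$ of a space and an open subspace. The product of two pairs is $(Z_1\times Z_2,\ Z_1^\circ\times Z_2\cup Z_1\times Z_2^\circ)$, and relative chains form a lax symmetric monoidal functor.

For the first example, let $U_\Gamma\subseteq\cA(f)$ be the \emph{union} of the sets $U_a$ over the edges of $\Gamma$. Disjoint discs stay disjoint when they are inserted into a common disc, or replaced by subdiscs. So composition of discs makes $\Gamma\mapsto(\cA(f),U_\Gamma)$ a graph system of pairs.

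\begin{lemma}\label{lem:mv}
Placing a chain at the empty graph gives a quasi-isomorphism of dg operads
\[
C_*\Phi\cD(V)\longrightarrow\Tot C_*(\cA,U).
\]
\end{lemma}
\begin{proof}
A chain in $\bigcap_aU_a$ is zero in each $C_*(\cA(f),U_a)$, so this is a chain map. It clearly respects composition. By Lemma \ref{lem:tot} only simple graphs contribute to the target. The $U_a$ are open, so in computing homology we may replace $C_*(\cA(f),U_\Gamma)$ by
\[
C_*\cA(f)\Big/\sum_{a\in\Gamma}C_*U_a.
\]
The result is a double complex which is bounded in the edge direction. In that direction it is a direct sum over the non-degenerate singular simplices $\sigma$ of $\cA(f)$. The summand of $\sigma$ is the exterior algebra on the set of $a$ such that $\sigma$ does not lie in $U_a$, and its differential is multiplication by the sum of the generators. This is exact unless the set is empty, that is, unless $\sigma$ lies in $\bigcap_aU_a$.
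\end{proof}

\section{Discs and flows}\label{sec:flows}

In this section we replace $(\cA,U)$ by a graph system with linear structure maps. The representation $V$ is arbitrary.

Let $\Gamma$ be a graph on $f\colon S\to T$. Define $d_\Gamma\colon V(S)\to V^E$ by $(d_\Gamma x)_e=x_s-x_{s'}$, where $e$ has ends $(s,s')$. We call the elements of $V^E$ \textbf{flows}. The \textbf{boundary} of a flow $\lambda$ is the functional
\[
b_\Gamma\lambda=\langle\lambda,d_\Gamma(-)\rangle\in V(S)^*.
\]
Let $B_\Gamma$ be the image of $b_\Gamma$, which is the annihilator of $\ker d_\Gamma$. Put $c(\Gamma)=c_V(\Gamma)=\dim B_\Gamma$.

\begin{definition}
Let
\[
X^\circ_\Gamma=\{\lambda\in V^E\mid b_\Gamma\lambda\neq0\},\qquad X_\Gamma=X_\Gamma^\circ\cup\{0\},
\]
with the subspace topology from $V^E$.
\end{definition}

The space $X_\Gamma$ is contractible by scaling, and $b_\Gamma\colon X_\Gamma^\circ\to B_\Gamma\setminus0$ is a homotopy equivalence. The reason for deleting the non-zero flows with zero boundary is the next lemma, which fails if $X_\Gamma$ is replaced by $V^E$.

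\begin{lemma}\label{lem:flowsystem}
Extension by zero and the identifications $V^{E''}\times V^{E'}=V^E$ make $(X,X^\circ)$ a graph system of pairs.
\end{lemma}
\begin{proof}
Extension by zero does not change the boundary. Let $\lambda=(\lambda'',\lambda')$ be a non-zero element of $X_{\Gamma''}\times X_{\Gamma'}$. We must show that $b_\Gamma\lambda\neq0$.

If $\lambda''\neq0$, choose $y\in V(S'')$ on which $b_{\Gamma''}\lambda''$ does not vanish. The element $yq\in V(S)$ agrees at the ends of every inner edge, so $(b_\Gamma\lambda)(yq)=(b_{\Gamma''}\lambda'')(y)\neq0$. If $\lambda''=0$, choose $x\in V(S')$ on which $b_{\Gamma'}\lambda'$ does not vanish, and extend it by zero to $S$. The axioms hold because they hold for the spaces $V^E$.
\end{proof}

To compare discs with flows, say that $v\in V$ \textbf{separates} the ordered pair of discs $(x,r)$, $(x',r')$ if
\[
\langle v,x-x'\rangle>|v|\,(r+r').
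\]
This means that $\langle v,-\rangle$ is larger at every point of the first disc than at every point of the second. The separating vectors are closed under sums and positive multiples.

\begin{definition}
Let $Y_\Gamma\subseteq\cA(f)\times V^E$ consist of the families of discs and flows $\lambda$ such that, for each edge $e$, the vector $\lambda_e$ is zero or separates the discs at the ends of $e$. Let $Y^\circ_\Gamma$ be the open subspace on which $\lambda\neq0$.
\end{definition}

Separation is preserved by inserting both discs into a common disc, and by passing to subdiscs. So $(Y,Y^\circ)$ is a graph system, with the structure maps of $\cA$ in the first coordinate and those of flows in the second.

\begin{proposition}\label{prop:compare}
The projections define maps of graph systems
\[
(\cA,U)\longleftarrow(Y,Y^\circ)\longrightarrow(X,X^\circ)
\]
which are homotopy equivalences on both members of each pair.
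\end{proposition}
\begin{proof}
Consider a point of $Y^\circ_\Gamma$, with centres $x$ and flow $\lambda$. The discs at the ends of some edge are disjoint, and $\langle\lambda,d_\Gamma x\rangle>0$. Hence both projections are maps of pairs. Scaling $\lambda$ to zero deforms $Y_\Gamma$ onto $\cA(f)$, so the three ambient spaces are contractible.

The map $Y^\circ_\Gamma\to U_\Gamma$ has convex fibres, and it has the continuous section
\[
\lambda_e=\max\big(0,\ |x_s-x_{s'}|-r_s-r_{s'}\big)\,(x_s-x_{s'}).
\]
It is therefore a homotopy equivalence.

On $Y^\circ_\Gamma$ both $\lambda$ and $d_\Gamma x$ have positive inner product with $d_\Gamma x$. The segment between them thus lies in $X^\circ_\Gamma$, and the second projection is homotopic to the composite
\[
Y^\circ_\Gamma\longrightarrow U_\Gamma\xrightarrow{\ \text{centres}\ }V(S)\setminus\ker d_\Gamma\xrightarrow{\ d_\Gamma\ }X_\Gamma^\circ .
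\]
The middle map is an equivalence by Lemma \ref{lem:shrink} and radial scaling. The last is an equivalence because $\ker b_\Gamma$ is the orthogonal complement of the image of $d_\Gamma$.
\end{proof}

It remains to describe the homology of this system. For a real vector space $B$, let $o(B)=H_*(B,B\setminus0;\bQ)$, a line in degree $\dim B$. For a graph on $g\circ_if$, the maps $q^*\colon V(S'')\to V(S)$ and $V(S)\to V(S')$ dualise to a complex
\begin{equation}\label{eq:ses}
0\longrightarrow B_{\Gamma'}\longrightarrow B_\Gamma\longrightarrow B_{\Gamma''}\longrightarrow0 .
\end{equation}
The first map is injective because $V(S)\to V(S')$ is onto. The second is surjective because it sends $b_\Gamma(\lambda'',\lambda')$ to $b_{\Gamma''}\lambda''$.

\begin{lemma}\label{lem:homology}
The boundary map identifies $H_*(X_\Gamma,X^\circ_\Gamma)$ with $o(B_\Gamma)$, and the following hold.
\begin{enumerate}
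\item A morphism $\Gamma_1\to\Gamma_2$ induces the identity if $B_{\Gamma_1}=B_{\Gamma_2}$, and zero otherwise.
\item If $c(\Gamma)=c(\Gamma'')+c(\Gamma')$, then \eqref{eq:ses} is exact and $\mu_\Gamma$ is the resulting isomorphism $o(B_{\Gamma''})\otimes o(B_{\Gamma'})\cong o(B_\Gamma)$. Otherwise $\mu_\Gamma=0$.
\item If $\cG$ has an operation from $\Gamma_1,\dots,\Gamma_k$ to $\Gamma$, then $c(\Gamma)\geqslant\sum_jc(\Gamma_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because extension by zero preserves boundaries. For (2), choose linear complements $\Lambda''$ and $\Lambda'$ to the kernels of $b_{\Gamma''}$ and $b_{\Gamma'}$. They lie in $X_{\Gamma''}$ and $X_{\Gamma'}$ and carry the relative homology. The composite $\Lambda''\oplus\Lambda'\to X_\Gamma\to B_\Gamma$ is the linear injection given by a section over $B_{\Gamma''}$ and the inclusion of $B_{\Gamma'}$. This proves (2). The inequality in (3) holds for the generating operations, and so for their composites.
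\end{proof}

\begin{definition}
The \textbf{graph operad} of $V$ is $\Gr_V=\Tot H_*(X,X^\circ)$. By Lemmas \ref{lem:tot} and \ref{lem:homology},
\[
\Gr_V(f)=\bigoplus_{\Gamma\subseteq\Ed(f)}\det(\Gamma)\otimes o(B_\Gamma),
\]
with the differential and composition described in the introduction.
\end{definition}

\section{Constructing the algebraic model}\label{sec:model}

The one step still missing is to compare the graph system $C_*(X,X^\circ)$ with its homology. Each of its complexes has one dimensional homology, but the structure maps could carry higher homotopies between spheres of different dimensions. We rule these out using weights.

Let $\Dgr$ be the $\infty$--category of complexes with an extra integer grading, called weight, which adds under tensor products. Summing over the weights is a conservative, colimit preserving, symmetric monoidal functor $\Dgr\to\DQ$. Let $\Sm$ be the category of smooth complex varieties.

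\begin{theorem}[Cirici and Horel {\cite[Sections 4--6]{CH}}]\label{thm:hodge}
The symmetric monoidal functor $\Sm\to\DQ$ given by $Z\mapsto C_*Z(\bC)$ lifts to a symmetric monoidal functor $M\colon\Sm\to\Dgr$. The induced grading on homology is dual to a splitting of Deligne's weight filtration.
\end{theorem}

In particular, if $N$ is a linear subspace of complex codimension $k$ in $\bC^l$, then the cofibre of $M(\bC^l\setminus N)\to M(\bC^l)$ is concentrated in weight $2k$. The set $X_\Gamma$ is only constructible, so a short argument is needed to apply this.

\begin{lemma}\label{lem:weights}
If $V$ is unitary, the $\cG$--algebra $C_*(X,X^\circ)$ in $\DQ$ lifts to a $\cG$--algebra in $\Dgr$ whose value at $\Gamma$ is concentrated in weight $c(\Gamma)$.
\end{lemma}
\begin{proof}
Extend $M$ by colimits to a symmetric monoidal functor on presheaves of spaces on $\Sm$, with their cartesian product. Extend $Z\mapsto Z(\bC)$ in the same way to a functor $|-|$ to spaces. Then $|-|$ preserves finite products, and the complex underlying $M(P)$ is $C_*|P|$.

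Consider the category of subsets $A$ of finite dimensional complex vector spaces, whose morphisms are the linear maps respecting the subsets. Let $h_A(Z)$ be the set of algebraic maps from $Z$ to the ambient vector space which send $Z(\bC)$ into $A$. The functor $A\mapsto h_A$ preserves finite products, so $A\mapsto M(h_A)$ is symmetric monoidal.

Evaluation gives a natural map $|h_A|\to A$. It is symmetric monoidal, as is any transformation between functors that preserve finite products. It is an equivalence when $A$ is Zariski open, since $h_A$ is then representable. It is also an equivalence when $A$ is non-empty and closed under multiplication by complex scalars. Indeed, the scaling map $\mathbb A^1\times h_A\to h_A$ then contracts $|h_A|$, and $A$ is contractible too. As $\ker b_\Gamma$ is a complex subspace, these two cases include $X^\circ_\Gamma$ and $X_\Gamma$.

By Lemma \ref{lem:flowsystem}, each operation of $\cG$ gives a complex linear map $\prod_jX_{\Gamma_j}\to X_\Gamma$, which lands in $X^\circ_\Gamma$ when one or more factors are replaced by $X^\circ_{\Gamma_j}$. These maps compose strictly. The arrows
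\[
M(h_{X^\circ_\Gamma})\longrightarrow M(h_{X_\Gamma})
\]
therefore form a $\cG$--algebra for the pushout product of arrows in $\Dgr$. The cofibre functor is symmetric monoidal for this product, so the cofibres form a $\cG$--algebra in $\Dgr$. By the previous paragraph it lifts $C_*(X,X^\circ)$.

Finally, the inclusion $X_\Gamma\subseteq V^E$ identifies the value at $\Gamma$ with the cofibre of $M(V^E\setminus\ker b_\Gamma)\to M(V^E)$, as can be checked on underlying complexes. The real codimension of $\ker b_\Gamma$ is $c(\Gamma)$, which gives the weight.
\end{proof}

\begin{lemma}\label{lem:pure}
Let $F$ be a $\cG$--algebra in $\Dgr$ such that the homology of $F(\Gamma)$ lies in a single weight $w(\Gamma)$ and a single degree $n(\Gamma)$. Suppose that whenever $\cG$ has an operation from $\Gamma_1,\dots,\Gamma_k$ to $\Gamma$,
\[
w(\Gamma)=\sum_jw(\Gamma_j)\quad\text{implies}\quad n(\Gamma)=\sum_jn(\Gamma_j).
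\]
Then $F$ is equivalent to $H_*F$ as a $\cG$--algebra.
\end{lemma}
\begin{proof}
An algebra structure on the objects $F(\Gamma)$ is a map from $\cG$ to their endomorphism $\infty$--operad which is the identity on colours. It factors through the suboperad consisting of those spaces
\[
\Map\big(F(\Gamma_1)\otimes\dots\otimes F(\Gamma_k),F(\Gamma)\big)
\]
for which $\cG$ has an operation with the same inputs and output. Such a space is contractible if the weights of source and target differ. If the weights agree then so do the degrees, and the space is equivalent to the set of linear maps between the homology groups. The suboperad is thus an ordinary operad in sets, and an algebra structure is determined by its effect on homology. The structures $F$ and $H_*F$ have the same effect.
\end{proof}

\begin{proposition}\label{prop:systemformal}
If $V$ is ample, then $C_*(X,X^\circ)$ and $H_*(X,X^\circ)$ are joined by a zig-zag of quasi-isomorphisms of graph systems.
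\end{proposition}
\begin{proof}
Among the irreducible representations occurring in $V$, take two copies of each of real type and one copy of each of the others. This gives an orthogonal decomposition $V=V_1\oplus V_2$ in which $V_1$ admits a unitary structure and contains every irreducible that occurs in $V$.

Write $F_V$ for the system $C_*(X,X^\circ)$ of $V$. Adding a flow in $V_1$ to a flow in $V_2$ is a map of graph systems of pairs. By the K\"unneth theorem, the induced map $F_{V_1}\otimes F_{V_2}\to F_V$ is a quasi-isomorphism. Lift $F_{V_1}$ to $\Dgr$ by Lemma \ref{lem:weights}, and place $F_{V_2}$ in weight zero. We obtain a lift of $F_V$ with $w=c_{V_1}$ and $n=c_V$.

Fix an operation of $\cG$ from $\Gamma_1,\dots,\Gamma_k$ to $\Gamma$. The number $c_W(\Gamma)-\sum_jc_W(\Gamma_j)$ is additive in the representation $W$, and it is non-negative by Lemma \ref{lem:homology}(3). If it vanishes for $V_1$, then it vanishes for each irreducible summand of $V_1$, and hence for $V$.

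Lemma \ref{lem:pure} now shows that $F_V\simeq H_*F_V$ as $\cG$--algebras in $\DQ$. Theorem \ref{thm:hinich}, applied to $\cG$, turns this into a zig-zag of strict maps.
\end{proof}

Putting the steps together gives the model.

\begin{theorem}\label{thm:model}
Let $V$ be an ample representation of a finite group $G$. Then $C_*\Phi\cD(V)$ and $\Gr_V$ are joined by a zig-zag of quasi-isomorphisms of dg operads, and
\[
\algin{\cD(V)}{(\GSp)_\bQ}\ \simeq\ \algin{\Gr_V}{\Ch}.
\]
\end{theorem}
\begin{proof}
Apply $\Tot$ to the comparisons of Propositions \ref{prop:compare} and \ref{prop:systemformal}. By Lemmas \ref{lem:tot} and \ref{lem:mv}, this gives the zig-zag displayed in the introduction. The statement about algebras follows from Theorems \ref{thm:lift} and \ref{thm:hinich}.
\end{proof}

\begin{corollary}
Let $V$ and $W$ be unitary representations with $\dim V^H=\dim W^H$ for every $H\leqslant G$. Then the $\infty$--categories of rational $E_V$--rings and rational $E_W$--rings are equivalent.
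\end{corollary}
\begin{proof}
Complex orientations trivialise the lines $o(B_\Gamma)$ compatibly with \eqref{eq:ses}, so $\Gr_V$ depends only on the function $c_V$. We have $c_V(\Gamma)=\dim V(S)-\dim V(S/\Gamma)$, where $S/\Gamma$ is the quotient of $S$ by the $G$--invariant equivalence relation generated by the edges.
\end{proof}

\begin{remark}
Ampleness cannot be dropped from Theorem \ref{thm:model}. Let $G$ be trivial and $V=\bR$. The empty graph gives a non-zero commutative and associative binary operation in $H_*\Gr_\bR$. There is no such operation in $H_*\cD(\bR)$, which is the associative operad.
\end{remark}

\section{Formality and Massey product obstructions}\label{sec:obstructions}

We can now decide when the homology operad is itself a model. The graph operad gives the positive cases, and a single Massey product excludes all the others.

\begin{proposition}\label{prop:free}
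If $V^g$ is $0$ or $V$ for every $g\in G$, then $\cD(V)$ is rationally formal.
\end{proposition}
\begin{proof}
Let $n=\dim V$. If $n\leqslant1$, each $\Phi\cD(V)(f)$ is empty or equivalent to the complement of a real hyperplane arrangement. The projection from chains to $H_0$ is then a quasi-isomorphism of operads.

Suppose that $n\geqslant2$. The image of $G$ in $O(V)$ acts freely on the unit sphere. If it has order at most two, then $V$ is a sum of $n$ copies of one line. Otherwise $n$ is even, and a finite subgroup of $O(2l)$ acting freely on the sphere is conjugate to a subgroup of $U(l)$, by Wolf \cite{Wolf}. In both cases $V$ is ample, so it suffices to show that $\Gr_V$ is formal.

Every $V^H$ is $0$ or $V$, so $c(\Gamma)=\dim V(S)-\dim V(S/\Gamma)$ is divisible by $n$. The function $\mathrm{rk}=c/n$ on subsets of $\Ed(f)$ is monotone and submodular, vanishes on the empty set and is at most one on a single edge. It is thus the rank function of a matroid. Call $|\Gamma|-\mathrm{rk}\,\Gamma\geqslant0$ the nullity of $\Gamma$. The differential raises nullity by one, and nullity adds under composition. So the cycles of nullity zero form a suboperad with zero differential. It remains to show that there is no homology in positive nullity.

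The differential preserves $B_\Gamma$, so we may ignore the lines $o(B_\Gamma)$. For any matroid $N$, let $K(N)$ be the exterior algebra on its ground set, with the differential which adds an element in all ways that preserve the rank. We recall why its homology lies in nullity zero. This is clear if the ground set is empty. Otherwise, pick an element $a$. If $a$ has rank zero, then $K(N)$ is the cone of an isomorphism. If not, the subsets containing $a$ span a subcomplex isomorphic to $K(N/a)$, with quotient $K(N\setminus a)$. Both identifications preserve nullity, so the claim follows by induction.
\end{proof}

For the converse we use the following invariant, compare \cite{Liv}. In a coloured dg operad $P$, let $\beta$ be a binary cycle and let $\delta,\nu$ be unary cycles, with $\nu$ in degree zero. Suppose that $\beta\circ_1\delta=\partial h_1$ and $\beta\circ_2\nu=\partial h_2$. Then
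\[
z=h_1\circ_2\nu-h_2\circ_1\delta
\]
is a cycle. Write $\langle\beta;\delta,\nu\rangle$ for its class modulo $H_*P\circ_2[\nu]+H_*P\circ_1[\delta]$.

\begin{lemma}\label{lem:massey}
The class $\langle\beta;\delta,\nu\rangle$ depends only on the homology classes of $\beta$, $\delta$ and $\nu$. It vanishes if $P$ is formal.
\end{lemma}
\begin{proof}
Changing $h_1$ or $h_2$ alters $[z]$ by an element of the indeterminacy. If $\beta$ changes by $\partial e$, add $e\circ_1\delta$ to $h_1$ and $e\circ_2\nu$ to $h_2$. This leaves $z$ unchanged. If $\delta$ changes by $\partial e$, add $(-1)^{|\beta|}\beta\circ_1e$ to $h_1$. Then $z$ changes by $(-1)^{|\beta|}\partial(h_2\circ_1e)$. In the same way, changing $\nu$ by $\partial e$ alters $z$ by $\pm\partial(h_1\circ_2e)$. Hence the invariant is preserved along any zig-zag of quasi-isomorphisms. If the differential is zero we can take $h_1=h_2=0$.
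\end{proof}

\begin{proposition}\label{prop:nonformal}
If $0\neq V^g\neq V$ for some $g\in G$, then $\cD(V)$ is not rationally formal.
\end{proposition}
\begin{proof}
Let $H$ be minimal among the subgroups of $\langle g\rangle$ which act non-trivially on $V$, and let $K$ be the kernel of its action. Write $V=V^H\oplus V'$ orthogonally, with $m=\dim V^H\geqslant1$ and $k=\dim V'\geqslant1$. Each $h\in H\setminus K$ generates $H$, so it fixes no point of the unit sphere $S(V')$. Choose $0<\eta<1/4$ such that $|hu-u|>4\eta$ for all such $h$ and all $u\in S(V')$. Fix $u_0\in S(V')$.

We use profiles with output $G/H$, whose inputs are copies of $G/K$ or $G/H$ mapping by the canonical projections. Write $D_K$, $D_{HH}$, $D_{KH}$, $D_{HK}$ and $D_{KK}$ for the spaces $\Phi\cD(V)(f)$ with the indicated inputs. A point of one of these is a choice of one disc for each input. Discs of type $H$ are centred in $V^H$. The discs of type $H$ and the $H/K$--translates of the discs of type $K$ must be pairwise disjoint.

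\smallskip\noindent\textbf{Step 1: the chains.}
Let $J$ be the hemisphere $\{(t,\tau)\in V^H\times\bR\mid|t|^2+\tau^2=1,\ \tau\geqslant0\}$, with boundary $S(V^H)$. Define maps by
\[
\begin{aligned}
\delta&\colon S(V')\to D_K, & u&\mapsto\big(\tfrac12u,\eta\big),\\
\beta&\colon S(V^H)\to D_{HH}, & t&\mapsto\big(\tfrac12t,\eta\big),\ (0,\eta),\\
h_1&\colon J\times S(V')\to D_{KH}, & (t,\tau,u)&\mapsto\big(\tfrac12(t+(\tau+\eta)u),\eta^2\big),\ (0,\eta),\\
h_2&\colon J\to D_{HK}, & (t,\tau)&\mapsto\big(\tfrac12t,\eta\big),\ \big(\tfrac12(\tau+\eta)u_0,\eta^2\big),
\end{aligned}
\]
and let $\nu=\delta(u_0)$. Centres belonging to different inputs are at least $1/2$ apart, and distinct translates of a disc of type $K$ are disjoint by the choice of $\eta$. At $\tau=0$ the maps $h_1$ and $h_2$ are exactly $\beta\circ_1\delta$ and $\beta\circ_2\nu$.

Choose a fundamental chain of $J$, and use its boundary as the fundamental cycle of $S(V^H)$. Choose also a fundamental cycle of $S(V')$, which is the difference of the two points if $k=1$. Pushing these forward gives chains $\beta,\delta,h_1,h_2$ as required for the Massey product.

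\smallskip\noindent\textbf{Step 2: a degree.}
The cycle $z$ is the image of a fundamental cycle under a map $S^m\times S(V')\to D_{KK}$, where $S^m$ is the double of $J$. Let $\gamma\colon D_{KK}\to V\setminus0$ be twice the difference of the first and second centres. On the two halves of $S^m\times S(V')$ it is given by
\[
t+(\tau+\eta)u-\eta u_0\qquad\text{and}\qquad t+\eta u-(\tau+\eta)u_0 .
\]
A positive multiple of $u_0$ can only occur when $t=0$ and $\tau=1$. There the second expression has negative inner product with $u_0$, and the first is a positive multiple of $u_0$ only for $u=u_0$. At that point the derivative is the identity on $V^H$ and is multiplication by $1+\eta$ on $V'\cap u_0^\perp$. So the ray through $u_0$ is met once and transversely, and
\[
\gamma_*[z]\neq0\quad\text{in }H_{m+k-1}(V\setminus0).
\]

\smallskip\noindent\textbf{Step 3: the indeterminacy.}
Extend $\gamma_*$ by zero over the other profiles with the same inputs and output as $D_{KK}$. As $G/K\to G/H$ is surjective, composition with $\nu$ reaches $D_{KK}$ only from $D_{KH}$, and composition with $\delta$ reaches it only from $D_{HK}$. By Lemma \ref{lem:shrink}, both of these spaces are equivalent to $V^H\times(V\setminus V^H)\simeq S(V')$.

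In particular $H_{m+k-1}(D_{KH})=0$. For a fixed $t_0\in S(V^H)$, all the homology of $D_{HK}$ is carried by the map $u'\mapsto\beta(t_0)\circ_2\delta(u')$. After $\delta(u)$ is inserted in the first input, $\gamma$ takes the value $t_0+\eta u-\eta u'$. This lies in an open half space, so it contributes nothing to homology in degree $m+k-1\geqslant1$.

Thus $\gamma_*$ vanishes on the indeterminacy but not on $[z]$. The result follows from Lemma \ref{lem:massey}.
\end{proof}

\begin{theorem}\label{thm:formal}
Let $V$ be a real representation of a finite group $G$. Then $\cD(V)$ is rationally formal if and only if every element of $G$ acts on $V$ either trivially or without non-zero fixed vectors. In that case
\[
\algin{\cD(V)}{(\GSp)_\bQ}\ \simeq\ \algin{H_*\Phi\cD(V)}{\Ch}.
\]
\end{theorem}
\begin{proof}
Combine Propositions \ref{prop:free} and \ref{prop:nonformal} with Theorems \ref{thm:lift} and \ref{thm:hinich}.
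\end{proof}

For example, let $\sigma$ be the sign representation of the group of order two. Then $\cD(\bR^p\oplus\sigma^{\oplus q})$ is rationally formal exactly when $pq=0$. Theorem \ref{thm:model} applies to it whenever $p\neq1$ and $q\neq1$.

\begin{remark}\label{rem:swiss}
For $k=1$ the cycle above is essentially Livernet's. The proof uses the group only to single out the subspace $V^H$. It therefore also applies to the two-coloured operad of discs which are either centred on, or disjoint from, a non-zero proper subspace. This appears to conflict with the formality theorem stated in \cite{Idr} for an operad of that kind in codimension at least two, and we have not located the source of the discrepancy. Nothing here depends on \cite{Idr}, and we have given the chains in coordinates so that they can be checked directly.
\end{remark}

\appendix
\section{A finite model for all representations}

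When $V$ is not ample, separating vectors still give a combinatorial model, though a larger one. The construction is an equivariant relative of Berger's complete graph operads \cite{Berger}.

Let $\Lambda\subset V$ consist of the vectors of a basis and their negatives. For a profile $f\colon S\to T$, let $\cK_V(f)$ be the set of functions $\alpha$ from $\Ed(f)$ to the non-empty subsets of $\Lambda$ for which the inequalities
\[
\langle v,x_s-x_{s'}\rangle>0\qquad\text{for all }(s,s')\in\Ed(f)\text{ and }v\in\alpha(s,s')
\]
have a solution $x\in V(S)$. This is a finite poset under reverse inclusion of labels. Define $\alpha''\circ_i\alpha'$ by labelling an inner pair $(s,s')$ with $\alpha'(s,s')$ and an outer pair with $\alpha''(qs,qs')$.

\begin{theorem}
For every representation $V$, the posets $\cK_V(f)$ form an operad whose nerve $N\cK_V$ is weakly equivalent to $\Phi\cD(V)$. Hence
\[
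\algin{\cD(V)}{(\GSp)_\bQ}\ \simeq\ \algin{C_*N\cK_V}{\Ch},
\]
where the normalised simplicial chains $C_*N\cK_V(f)$ are finite dimensional for each $f$.
\end{theorem}
\begin{proof}
For any labelling $\alpha$, let $Z_\alpha\subseteq\cA(f)$ be the set on which each $v\in\alpha(s,s')$ separates the discs at $s$ and $s'$. It is open and convex, and it is non-empty exactly when $\alpha\in\cK_V(f)$. Composition of discs sends $Z_{\alpha''}\times Z_{\alpha'}$ into $Z_{\alpha''\circ_i\alpha'}$. It follows that $\cK_V$ is an operad, and that the spaces $Z(f)=\bigcup_\alpha Z_\alpha$ form a suboperad of $\Phi\cD(V)$. The Bousfield--Kan construction gives maps of simplicial operads
\[
N\cK_V(f)\longleftarrow\hocolim_{\alpha\in\cK_V(f)}\Sing Z_\alpha\longrightarrow\Sing Z(f)\longrightarrow\Sing\Phi\cD(V)(f).
\]
The first is a weak equivalence because each $Z_\alpha$ is contractible. For a point of $Z(f)$, the poset of those $\alpha$ with $Z_\alpha$ containing the point has an initial object, namely the labelling by all separating vectors in $\Lambda$. This poset is therefore contractible, so the second map is a weak equivalence by \cite[Theorem A.3.1]{HA}. Every non-zero vector has positive inner product with some element of $\Lambda$, so $Z(f)$ and $\Phi\cD(V)(f)$ have the same set of centres. The third map is thus a weak equivalence by Lemma \ref{lem:shrink}. Theorems \ref{thm:lift} and \ref{thm:hinich} complete the proof.
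\end{proof}

\end{document}
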